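\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\J{{\mathcal J}}
\def\E{{\mathcal E}}
\def\C{{\mathcal C}}
\def\ord{\operatorname{ord}}
\def\mult{\operatorname{mult}}
\def\Bs{\operatorname{Bs}}

\begin{document}

\title[Extendability of Calabi-Yau manifolds]{On the extendability of Calabi-Yau manifolds and \\ the growth of the genus bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of growth of the largest degree of a smooth $n$-fold with numerically trivial canonical class that is a hyperplane section of a variety other than a cone. Nothing is assumed on the singularities of that variety. The answer is $2^{2^{\Theta(n)}}$. The upper bound is explicit and applies to Enriques-Fano varieties of every dimension. For the lower bound we construct extendable Calabi-Yau manifolds of doubly exponential degree. They give Gorenstein Fano varieties of doubly exponential degree whose singularities are isolated.
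\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Since Fano's time, the first step in classifying a class of Fano varieties has been to bound the genus of their curve sections. When singularities are allowed, it is natural to put the hypotheses on a hyperplane section only. We work over the complex numbers.

\begin{defn}
A smooth irreducible variety $Y \subset \PP^r$ is {\bf extendable} if it is the scheme-theoretic hyperplane section of an irreducible variety $X \subset \PP^{r+1}$ that is not a cone over $Y$. For $n \geq 2$ we denote by $d(n)$ the supremum of the degrees of the extendable $n$-folds $Y$ with $K_Y \equiv 0$.
\end{defn}

The curve sections of such a $Y$ have genus $1+\frac{n-1}{2}\deg Y$, so a bound on $d(n)$ is a genus bound.

For surfaces the answer is known. Abelian and bielliptic surfaces are not extendable. Extendable Enriques surfaces have degree at most $32$, which is the bound $g \leq 17$ for Enriques-Fano threefolds of Knutsen, Lopez and Mu\~noz \cite{klm} and of Prokhorov \cite{pr2}. Extendable K3 surfaces have degree at most $72$, by \cite{pr1}. See \cite{lo} for a survey, and \cite{bm} for nonextendability results on certain Calabi-Yau threefolds.

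In higher dimension the problem leads to Gorenstein Fano varieties with isolated canonical singularities (Lemma \ref{reduction}). Thus $d(n)$ is finite by \cite[Cor.1.8]{hmx}. The literature has explicit bounds for singular Fano fourfolds \cite{bi, by}, and in all dimensions a bound with optimal dependence on the singularities \cite{bdy}. We know of no published estimate for the growth of $d(n)$.

The known examples point in two different directions. The bound of Koll\'ar, Miyaoka and Mori \cite{kmm} for {\it smooth} Fano varieties is doubly exponential, but Debarre's Fano manifolds of high degree \cite{de} stay below $\exp(O(n^2\log n))$. Doubly exponential degrees are reached by weighted projective spaces built from Sylvester's sequence. These are extremal among canonical toric Fano varieties \cite{bkn} and conjecturally among all Gorenstein canonical ones \cite{ni}. However, they are singular in codimension two, so their hyperplane sections are singular too.

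Our main result is that smoothness of the hyperplane section does not lower the order of growth.

\begin{thm}
\label{main}
We have
\[ \frac{n}{4} - O(\log^2 n) \ \leq \ \log_2 \log_2 d(n) \ \leq \ n + O(\log n). \]
\end{thm}

The two inequalities follow from the two statements below.

\begin{thm}
\label{upper}
Let $Y \subset \PP^r$ be a smooth irreducible variety of dimension $n \geq 2$ with $K_Y \equiv 0$ and
$\deg Y > (2n+2)^{3(n+1)2^{n+1}}$. Then $Y$ is nonextendable.
\end{thm}

\begin{thm}
\label{lower}
For every large $n$ there is an extendable smooth $n$-fold $Y \subset \PP^r$ with $K_Y \sim 0$ and $H^i(\O_Y)=0$ for $0<i<n$, such that both $\deg Y$ and the dimension of the linear span of $Y$ are at least
\[ 2^{2^{n/4 - O(\log^2 n)}}. \]
The extension can be chosen rational and smooth outside one point.
\end{thm}

\begin{cor}
\label{isolated}
There are Gorenstein Fano $n$-folds $X$ with isolated canonical singularities and $(-K_X)^n \geq 2^{2^{n/4 - O(\log^2 n)}}$.
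\end{cor}

We now describe the proofs. Theorem \ref{upper} is proved in Sections \ref{sing}--\ref{bound}. We use the successive minima of Ambro and Ito \cite{ai}, whose product is comparable to the degree. As in the work of Nakamaye \cite{na} and of Hwang and Keum \cite{hk}, a large gap between two minima produces a fibration. The size of the gap is limited by log canonical thresholds on the fibres. At the singular points, about which we know nothing, we bound these thresholds through the monodromy of a smooth hypersurface section.

Theorem \ref{lower} is proved in Sections \ref{toric} and \ref{new}. A smooth anticanonical divisor of a toric manifold $Z$, embedded by a very ample divisor $A$, is extendable as soon as $A < -K_Z$. Singh \cite{si} has constructed projective crepant resolutions of Sylvester's weighted projective spaces. What we need in addition is an ample divisor that is {\it integral and smaller than the anticanonical class}. We build a tower of fibrations that follows Sylvester's recursion. Each step of the recursion increases the ratio between the two classes by a polynomial factor only, and three $\PP^1$-bundles are enough to compensate for it.

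\section{Singularities of extensions}
\label{sing}

For threefolds the next result goes back to Ishii \cite{is} and Cheltsov \cite{ch}.

\begin{lemma}
\label{reduction}
Let $Y \subset \PP^r$ be extendable, of dimension $n \geq 2$, with $K_Y \equiv 0$. Then there are a projective variety $X$ of dimension $n+1$ with Gorenstein canonical singularities, a finite morphism $\psi: X \to \PP^{r+1}$ and a finite set $P \subset \PP^{r+1}$ such that:
\begin{itemize}
\item[(i)] $L := \psi^*\O(1) \sim -K_X$ and $L^{n+1} \geq \deg Y$;
\item[(ii)] $X^{\circ} := X \setminus \psi^{-1}(P)$ is smooth, and $\psi$ is unramified on $X^{\circ}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X_0$ be an extension of $Y$ and let $P$ be its singular locus. As $P$ misses $Y$, it is finite. A general hyperplane section of $X_0$ is a smooth deformation of $Y$. Its canonical class is therefore numerically trivial, hence torsion. The class group of the normalization $X_1$ of $X_0$ injects into that of this section \cite[Thm.1]{rs}, so $K_{X_1}+\O(1)$ is torsion. Let $X \to X_1$ be the associated cyclic cover, which is \'etale over the smooth locus. Then (i) and (ii) hold.

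Let $\widetilde X \to X$ be a resolution that is an isomorphism over $X^\circ$. Then $K_{\widetilde X}+L \sim N$ with $N$ exceptional, and we must show that $N \geq 0$. If $N$ is pseudoeffective, it is $\RR$-linearly equivalent to an effective divisor by \cite[Thm.D]{bchm}. That divisor is exceptional, hence equal to $N$.

Suppose that $N$ is not pseudoeffective. Let $S \in |L|$ be general, so that $S$ is smooth and not uniruled. By \cite[Cor.1.3.3]{bchm}, applied to a klt boundary $\QQ$-linearly equivalent to $S$, some $(K_{\widetilde X}+S)$-MMP ends with a Mori fibre space $X' \to T$. The divisor $S$ is not contracted, as it is not uniruled. Its image $S'$ is big, so it dominates $T$, and $(X',S')$ is plt.

If the general fibre had dimension at least two, its intersection with $S'$ would be log Fano by adjunction, and $S'$ would be uniruled. So the general fibre is a smooth rational curve $\ell$ with $S'.\ell=1$. It lies in the open set where $X' \dashrightarrow \widetilde X$ is an isomorphism. On $\widetilde X$ we then have $L.\ell=1$ and $N.\ell=-1$. Hence $X_0$ is covered by lines meeting the finite set $P$. It is therefore a cone over $Y$, a contradiction.
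\end{proof}

\section{Multiplier ideal estimates}
\label{estimates}

In this section we show that the trivializing section of $K+L$ lies in all sufficiently shallow multiplier ideals. The threshold is almost the reciprocal of the degree. The link between thresholds and monodromy is due to Varchenko \cite{va}.

\begin{prop}
\label{threshold}
Let $F$ be a smooth irreducible projective variety of dimension $j \geq 1$, let $\psi: F \to \PP^{r+1}$ be a morphism and let $P \subset \PP^{r+1}$ be finite. Put $L = \psi^*\O(1)$, $v=L^j$ and $F^\circ = F \setminus \psi^{-1}(P)$. Assume that
\begin{itemize}
\item[(i)] $F^\circ \neq \emptyset$ and $\psi$ is unramified on $F^\circ$;
\item[(ii)] $\omega \in H^0(K_F+L)$ has no zeros on $F^\circ$.
\end{itemize}
Let $b \geq (2j)^j v$ and $0<\alpha \leq (3b\log_2 2b)^{-1}$. Then $\omega \in H^0((K_F+L)\otimes \J(\alpha D))$ for every effective $\QQ$-divisor $D \equiv L$.
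\end{prop}

\begin{proof}
For a prime divisor $E$ on a smooth birational model $F' \to F$, put $a(E)=1+\ord_E \omega$, where $\omega$ is viewed as a section of $K_{F'}+L$. We have to prove that $\alpha \ord_E D < a(E)$.

Cutting with general hyperplanes through $\psi(y)$ shows that $\mult_y D \leq v$ for $y \in F^\circ$. When $j=1$ this holds for all $y \in F$. So if $j=1$, or if the centre of $E$ meets $F^\circ$, then $\ord_E D \leq v\, a(E)$ by \cite[Prop.9.5.13]{la}, which suffices. From now on $j \geq 2$ and the centre of $E$ lies in $\psi^{-1}(P)$.

By Nadel vanishing, $h^0((K_F+kL)\otimes\J(D))$ is a polynomial of degree $j$ in $k \geq 2$. It is therefore nonzero for some $k \leq j+2$, and then for $k=j+2$. Since $\psi$ contracts the zeros of $\omega$, a nonzero section has the form $\omega R$ with $R \in H^0((j+1)L)$. Membership in $\J(D)$ gives $\ord_E D < a(E)+\ord_E R$. Thus it is enough to prove
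\begin{equation}
\label{eq:R}
\ord_E R \leq (2b \log_2 2b)\, a(E).
\end{equation}

We may assume $\ord_E R>0$. Choose general sections $G \in H^0((j+1)L)$ and $h \in H^0(jL)$. They have no zeros on $\psi^{-1}(P)$. Consider the rational function $f=R/G$ and the rational $j$-form $\Theta = \omega h/G$. For general $t$ the hypersurface $G_t=\{R=tG\}$ is smooth, irreducible and contained in $F^\circ$.

\begin{claim}
\label{betti}
The primitive part of $H^{j-1}(G_t,\QQ)$ has dimension at most $b$.
\end{claim}

To see this put $V=G_t$ and $i=j-1$, and let $V \supset V_1 \supset V_2$ be cut by general hyperplanes. The bundle $J^1(L_{|V})$ of $1$-jets is globally generated by (i), and its first Chern class is $K_V+jL = 2jL$. By \cite[Cor.2.6]{dps},
\[ c_i(J^1(L_{|V})) \leq (2j)^{j-1}(j+1)v \leq b. \]
On the other hand the class formula reads
\begin{align*}
c_i(J^1(L_{|V})) &= (-1)^i\big(\chi_{\rm top}(V)-2\chi_{\rm top}(V_1)+\chi_{\rm top}(V_2)\big)\\
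&= [b_i(V)-b_{i-2}(V)] + 2[b_{i-1}(V_1)-b_{i-1}(V)] + [b_{i-2}(V_2)-b_{i-2}(V)].
\end{align*}
The last two brackets are nonnegative by the Lefschetz theorem, and the claim follows.

Now take a model $F'$ containing $E$ on which $f$ is a morphism and the divisors of $f$ and $\Theta$ have normal crossings support. The form $\Theta$ has only a simple pole along the smooth divisor $\{G=0\}$. So it has no poles along exceptional divisors, and it is holomorphic on $F' \setminus f^{-1}(\infty)$. Let $\lambda$ be the minimum of $(1+\ord_{E'}\Theta)/\ord_{E'} f$ over the components $E'$ of $f^{-1}(0)$. Then
\begin{equation}
\label{eq:lambda}
0 < \lambda \leq a(E)/\ord_E R.
\end{equation}
The quotient $\Theta/df$ gives a holomorphic $(j-1)$-form $\eta_t$ on $G_t$, which is a primitive class. For small $\epsilon$ we have, up to a constant,
\[ \int_{|f|<\epsilon} |f|^{-2c}\,|\Theta|^2 = \int_{|t|<\epsilon} |t|^{-2c}\, \|\eta_t\|^2\, |dt|^2, \]
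where $\|\cdot\|$ is the Hodge norm. The left side converges exactly for $c<\lambda$.

By the regularity of the Gauss-Manin connection and Schmid's norm estimates \cite{sc}, $\|\eta_t\|$ is comparable to $|t|^{\beta-1}$, up to powers of $|\log |t||$. Here $\beta$ is a rational number such that $e^{2\pi \sqrt{-1} \beta}$ is an eigenvalue of the monodromy on the primitive cohomology of $G_t$. Hence $\lambda=\beta$.

The monodromy is defined over $\QQ$. By Claim \ref{betti}, the denominator $l$ of $\lambda$ therefore satisfies $\varphi(l) \leq b$, where $\varphi$ is Euler's function. From $\varphi(l) \geq \sqrt{l/2}$ we get $l \leq 2b^2$. From $\varphi(l) \geq l/(1+\log_2 l)$ we then get $l \leq 2b\log_2 2b$. As $\lambda \geq 1/l$, inequality \eqref{eq:R} follows from \eqref{eq:lambda}.
\end{proof}

\section{The genus bound}
\label{bound}

\begin{notation}
Let $X, L, \psi, P, X^\circ$ be as in Lemma \ref{reduction} and put $m = n+1 \geq 3$. Degrees are taken with respect to $L$. Let $\Bbbk$ be a countable algebraically closed field over which these data are defined. Fix a very general point $x \in X$; in particular $x$ lies in no proper closed subset defined over $\Bbbk$.

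Let $\Bs(t)$ be the intersection of the supports of all effective $\QQ$-divisors $D \sim_\QQ L$ with $\mult_x D>t$. The successive minima of $L$, in increasing order, are
\[ e_j = \inf\{t \ : \ \dim_x \Bs(t) \geq j\}, \qquad 1 \leq j \leq m. \]
\end{notation}

We use two results of Ambro and Ito \cite[\S 3]{ai}. The second is the differentiation lemma of \cite{ekl} and \cite{na}.
\begin{itemize}
\item[(A)] $L^m \leq m!\, e_1 \cdots e_m$.
\item[(B)] If $Z$ is a component of $\Bs(t)$ through $x$ and $D \sim_\QQ L$ is effective, then $\mult_Z D \geq \mult_x D - t$.
\end{itemize}
We also use the theorem of Miyaoka and Mori \cite[Thm.II.5.8]{ko}.
\begin{itemize}
\item[(C)] Let $B$ be a projective manifold, $\lambda$ a nef divisor on $B$ and $\Gamma \subset B$ an irreducible curve with $K_B.\Gamma<0$. Then every point of $\Gamma$ lies on a rational curve $C$ with $\lambda.C \leq 2 \dim B \cdot (\lambda.\Gamma)/(-K_B.\Gamma)$.
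\end{itemize}

The hyperplanes through $\psi(x)$ show that $e_1 \geq 1$. Applying (C) on a resolution of $X$ gives a curve of degree at most $2m$ through $x$, so $e_1 \leq 2m$. The main step is the following.

\begin{prop}
\label{gap}
For $1 \leq j<m$ put $\beta_j=(2m)^{2m} e_1\cdots e_j$. Then $e_{j+1} \leq 4m^2 \beta_j \log_2 2\beta_j$.
\end{prop}

\begin{proof}
Suppose not, and fix a rational number $t$ with $e_j<t\leq 2e_j$. Then $e_{j+1}>2t$, and $\Bs(t)$ has a component $Z \ni x$ of dimension $j$. Put $v=\deg Z$ and $Z^\circ = Z \cap X^\circ$.

\smallskip
{\it Step 1: the degree of $Z$.} Fix numbers $t_i \in (t,e_i)$ for $i>j$. Starting from $V_m=X$, we define effective $i$-cycles $V_i$ all of whose components contain $x$. No component of $V_i$ lies in $\Bs(t_i)$. So there is an effective $D_i \sim_\QQ L$ with $\mult_x D_i>t_i$ that contains none of them. Let $V_{i-1}$ be the part of $D_i.V_i$ through $x$.

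Then $\deg V_j \leq L^m$, and by (B) the coefficient of $Z$ in $V_j$ is at least $\prod_{i>j}(t_i-t)$. Let $t_i \to e_i$. Using $e_i-t \geq e_i/2$ and (A), we get $v \leq 2^m m!\, e_1 \cdots e_j$. In particular
\begin{equation}
\label{eq:v}
(2j)^j v \leq \beta_j \quad \mbox{and} \quad e_{j+1}>t+v.
\end{equation}

\smallskip
{\it Step 2: $Z$ is a fibre.} We first prove:
\begin{itemize}
\item[($*$)] {\it No irreducible $W \ni x$ with $\dim W>j$ is the closure of a union of $j$-dimensional varieties of degree $v$ that meet $Z^\circ$.}
\end{itemize}
Indeed, by \eqref{eq:v} there is an effective $D \sim_\QQ L$ not containing $W$ with $\mult_x D>t+v$. By (B), $D$ has multiplicity greater than $v$ at every point of $Z^\circ$. If a variety $Z'$ as in $(*)$ were not contained in $D$, then $D.Z'$ would be an effective cycle of degree $v$ with multiplicity greater than $v$ at a point of $X^\circ$. This is impossible, because $\psi$ is unramified there. Hence $W \subseteq D$, a contradiction.

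Let $\C$ be the closure over $\Bbbk$ of the Chow point $[Z]$, and let $p: U_0 \to X$ be the universal family over $\C$. The map $p$ is surjective, since its image is defined over $\Bbbk$ and contains $x$.

If $p$ were not birational, a general point of $Z$ would lie on a second integral member of $\C$. An irreducible family of such members would sweep out a variety $W \supsetneq Z$, against $(*)$. So $p$ is birational.

Now let $y \in Z^\circ$. The fibre $p^{-1}(y)$ is connected. If it had positive dimension, there would be an irreducible curve in $\C$ through $[Z]$ all of whose members contain $y$, again against $(*)$. By Zariski's main theorem, $p$ is an isomorphism over a neighbourhood of $Z^\circ$.

Working over $\Bbbk$, choose a resolution $B \to \C$. Let $U_1$ be the main component of $U_0 \times_\C B$, and let $U \to U_1$ be a resolution that is an isomorphism over the smooth locus. Write $\pi: U \to B$ for the projection and $z \in B$ for the point over $[Z]$. Then $\dim B=m-j$, and $U \to X$ is an isomorphism over a neighbourhood of $Z^\circ$.

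Since $X$ is canonical, $K_U+L$ has a section whose zeros are exceptional over $X$. Its restriction $\omega$ to the fibre $F=\pi^{-1}(z)$ satisfies the hypotheses of Proposition \ref{threshold}. The point $z$ is generic over $\Bbbk$, so the same holds for all fibres over a Zariski neighbourhood of $z$.

\smallskip
{\it Step 3: curves through $z$ have large degree.} Put $\lambda=\pi_*(L^{j+1})$, a divisor class on $B$. As $U_1 \to B$ is equidimensional, the pull-back to $U_1$ of a curve $C \subset B$ is an effective $(j+1)$-cycle, of degree $\lambda.C$. Hence $\lambda$ is nef.

If $z \in C$, this cycle has a component that maps birationally onto a $(j+1)$-fold $W \supset Z$. Intersect $W$ with divisors $D \sim_\QQ L$ not containing it, with $\mult_x D$ close to $e_{j+1}$ or larger. By (B),
\begin{equation}
\label{eq:large}
\lambda.C \geq \deg W \geq (e_{j+1}-t)v.
\end{equation}

\smallskip
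{\it Step 4: the canonical class of $B$ is negative.} The locus in $B$ over which $\pi$ is not flat has codimension at least two, and so has its inverse image in $U_1$. Let $\Gamma \subset X$ be a general smooth complete intersection curve through $x$. Then $U \to X$ is an isomorphism near $\Gamma$, the bundle $K_U+L$ is trivial on $\Gamma$, and $\pi$ is flat over $\pi(\Gamma)$.

So $U \times_B \Gamma$ is integral and Gorenstein, and its relative dualizing sheaf over $\Gamma$ is the pull-back of $K_{U/B}$. Let $f: W \to \Gamma$ be a resolution of it, with general fibre $F$. The trace map, followed by restriction to the diagonal section, gives a homomorphism
\[ {\rm ev}: f_*\O_W(K_W+L) \longrightarrow \O_\Gamma(K_\Gamma - \pi^*K_B). \]

On $W$ the divisor $L$ is nef, with $L^{j+1}=\lambda.\pi_*\Gamma>0$ and $L^j.F=v$. Fix positive rational numbers
\[ \tau<\frac{\lambda.\pi_*\Gamma}{(j+1)v}, \qquad \alpha \leq \frac{1}{3\beta_j\log_2 2\beta_j}. \]
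By Siu's criterion \cite[Thm.2.2.15]{la} there is an effective $\QQ$-divisor $D \equiv L-\tau F$ on $W$. Put $\E=f_*(\O_W(K_W+L)\otimes \J(\alpha D))$. By \eqref{eq:v}, Proposition \ref{threshold} and generic restriction of multiplier ideals, the general fibre of $\E$ contains $\omega$. As $\omega$ does not vanish on the diagonal section, ev is nonzero on $\E$.

Let $Q$ be any divisor of degree $\lfloor \alpha\tau \rfloor$ on $\Gamma$. Then
\[ L-f^*Q-\alpha D \equiv (1-\alpha)L+(\alpha\tau-\lfloor \alpha\tau \rfloor)F \]
is nef and big. Nadel vanishing and the Leray sequence give $H^1(\E(-Q))=0$. Applying ev, we get $H^1(K_\Gamma-\pi^*K_B-Q)=0$. Since $Q$ is arbitrary, this forces $-K_B.\pi_*\Gamma \geq \lfloor \alpha\tau \rfloor+1>\alpha\tau$. In the limit,
\[ \frac{\lambda.\pi_*\Gamma}{-K_B.\pi_*\Gamma} \leq 3(j+1)v\beta_j\log_2 2\beta_j. \]

We have $2(m-j)(j+1) \leq m^2$. So (C) gives a curve $C \ni z$ with $\lambda.C \leq 3m^2v\beta_j\log_2 2\beta_j$. By \eqref{eq:large}, $e_{j+1} \leq t+3m^2\beta_j\log_2 2\beta_j$, contrary to our assumption.
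\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{upper}}]
Suppose that $Y$ is extendable. Put $c=(2m)^{2m}$ and $Q_j=c\beta_j=c^2e_1\cdots e_j$. We show by induction that $Q_j \leq c^{3\cdot 2^{j-1}}$. For $j=1$ this follows from $e_1 \leq 2m$. If it holds for some $j<m$, then
\[ 4m^2\log_2 2\beta_j \leq 4m^2\log_2 Q_j \leq 6m^4 2^m \leq c. \]
Proposition \ref{gap} then gives $e_{j+1} \leq Q_j$, that is $Q_{j+1} \leq Q_j^2$. Finally, by (A),
\[ \deg Y \leq L^m \leq Q_m \leq (2m)^{3m2^m}. \qedhere \]
\end{proof}

\section{Small ample divisors on toric towers}
\label{toric}

\begin{notation}
Let $Z$ be a smooth projective toric variety with lattice $N$ and fan $\Sigma$. We identify a ray with its primitive generator $\rho$. For an invariant divisor $D=\sum d_\rho D_\rho$, let $f_D$ be the function on $N_\RR$ that is linear on each cone and has $f_D(\rho)=d_\rho$. Thus $D$ is nef if and only if $f_D$ is convex, and ample if and only if $f_D$ is strictly convex with respect to $\Sigma$. Inequalities between divisors are coefficientwise.
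\end{notation}

\begin{defn}
Let $k,q,C,\nu$ be positive integers. A {\bf model of type $(k,q,C,\nu)$} is a smooth projective toric variety $Z$ of dimension $k$, with a toric morphism onto $\PP^1$ of fibre class $F$, together with:
\begin{itemize}
\item[(a)] a decomposition $\sum D_\rho=E+G$ into reduced divisors such that $M:=E+qG$ is nef;
\item[(b)] a decomposition $E=E_1+\dots+E_k$, where each $E_c$ is a possibly empty sum of pairwise disjoint prime divisors, said to have {\bf colour} $c$;
\item[(c)] an ample invariant integral divisor $A$ such that $A \leq CM$ and $A-\nu F$ is nef.
\end{itemize}
\end{defn}

For example, $\PP^1$ with $A=E=\{0\}$ and $G=\{\infty\}$ is a model of type $(1,q,1,1)$ for every $q$. Our goal is a model with $q=C=1$ and with $\nu$ very large. The first construction lowers $C$.

\begin{lemma}
\label{bundle}
Let $a \geq 1$. From a model of type $(k,q,C,\nu)$ one obtains a model of type $(k+a,q,C',\nu)$, where $C'=\lfloor C/(aq+1) \rfloor+1$. Its ample divisor has a coefficient that is at most zero.
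\end{lemma}

\begin{proof}
Write points of $N_\RR \times \RR^a$ as $(w,z_1,\dots,z_a)$ and put $\xi=\max\{f_M(w),z_1,\dots,z_a\}$, a convex function. Subdivide each $\sigma \times \RR^a$, for $\sigma \in \Sigma$, into the domains of linearity of $\xi$. This is the fan of a $\PP^a$-bundle over $Z$. Its rays are
\[ \tilde\rho=(\rho,f_M(\rho),\dots,f_M(\rho)), \qquad u=(0,1,\dots,1), \]
and the negatives $e_1,\dots,e_a$ of the basis vectors of $\ZZ^a$.

Let $\tilde\rho$ belong to $E'$ or to $G'$ according as $\rho$ belongs to $E$ or to $G$, and keep the colours. Put $u$ in $E'$ with a new colour, and put the $e_i$ in $G'$. Then $f_{M'}=(aq+1)\xi-q\sum z_i$, which is convex.

Since $C+1 \leq (aq+1)C'$, there are integers $c_i \leq qC'$ with $\sum c_i=C+1-C'$. Put
\[ f_{A'}=f_A(w)+\xi-\textstyle\sum c_iz_i. \]
This function is strictly convex, and $A'-\nu F$ is nef. Finally
\[ f_{A'}(\tilde\rho) \leq C'f_M(\rho), \qquad f_{A'}(u)=C'-C \leq 0, \qquad f_{A'}(e_i)=c_i \leq qC'. \qedhere \]
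\end{proof}

The second construction lowers $q$. It needs a bound on intersection numbers.

\begin{lemma}
\label{curves}
On a model of type $(k,q,C,\nu)$, every invariant irreducible curve $\Gamma$ satisfies
$|G.\Gamma| \leq 2k\, A.\Gamma$ and $|E_c.\Gamma| \leq 2k(q+1)\, A.\Gamma$.
\end{lemma}

\begin{proof}
If $\Gamma \not\subset D_\rho$, then $D_\rho.\Gamma \in \{0,1\}$. If $\Gamma \subset D_\rho$, then $D_\rho.\Gamma$ is the self-intersection of $\Gamma$ on an invariant surface. In the polygon of $A$ on that surface, the edge corresponding to $\Gamma$ has length $A.\Gamma$, and the next parallel lattice slice has length $A.\Gamma-D_\rho.\Gamma$. So $D_\rho.\Gamma \leq A.\Gamma$ in all cases.

At most $k+1$ of the numbers $D_\rho.\Gamma$ are nonzero. Hence every reduced invariant divisor has degree at most $2k\,A.\Gamma$ on $\Gamma$. The lower bounds follow from $M.\Gamma \geq 0$, because $qG=M-E$ and $E_c=M-(E-E_c)-qG$.
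\end{proof}

The new variety will fibre over $Z$ in rational curves, with components of multiplicity $q+1$ over $E$. As in semistable reduction \cite{kkms}, we make it smooth by triangulating a dilated simplex. We use the classical triangulation of $\RR^l$ by the hyperplanes
\begin{equation}
\label{eq:arr}
u_c \in \ZZ, \qquad u_c \pm u_{c'} \in 2\ZZ \quad (c<c').
\end{equation}
Its simplices are the images of $\{1 \geq u_1 \geq \dots \geq u_l \geq 0\}$ under signed permutations of the coordinates and translations by $2\ZZ^l$. They are unimodular, and the $l+1$ vertices of each have respectively $0,1,\dots,l$ odd coordinates. This last property keeps the number of colours small.

\begin{prop}
\label{drop}
Let $s=q+1$ and $K=26k^4s^3$. From a model of type $(k,qs,C,\nu)$ one obtains a model of type $(k+1,q,3KC,K\nu)$.
\end{prop}

\begin{proof}
Write points of $N_\RR \times \RR$ as $(w,z)$ and put
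\[ x_c=f_{E_c}(w), \quad y_c=x_c+\dots+x_k, \quad g=f_G(w), \quad t=z-qg. \]
Thus $f_M=y_1+qsg$.

\smallskip
{\it The local fan.} On $\RR^k\times\RR$, with coordinates $(y,t)$, put $u_c=\max\{0,st-y_c\}$ and
\[ \Psi=\sum_{|i| \leq s}\Big(\sum_c |u_c-it|+\sum_{c<c'}\big(|u_c+u_{c'}-2it|+|u_c-u_{c'}-2it|\big)\Big). \]
As a function of $(u,t)$, $\Psi$ is convex and even in each $u_c$, hence nondecreasing in each $u_c \geq 0$. Therefore it is a convex function of $(y,t)$.

Consider the cone $\Omega=\{y_1 \geq \dots \geq y_k \geq 0\}\times\RR$. The domains of linearity of $\Psi$ on $\Omega$ are $\Omega\cap\{t \leq 0\}$ and the closed cones over the following polyhedra in $\{t=1\}$, where $0 \leq a \leq k$:
\begin{equation}
\label{eq:cells}
y_1 \geq \dots \geq y_a \geq s, \qquad (s-y_{a+1},\dots,s-y_k) \in \Delta.
\end{equation}
Here $\Delta$ is a maximal simplex of \eqref{eq:arr} in $\RR^{k-a}$ contained in $\{0 \leq u_{a+1} \leq \dots \leq u_k \leq s\}$.

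Let $p_c \in \Omega \cap \{t=0\}$ be the vector with $x_c=1$ and all other $x_{c'}=0$. The cone over \eqref{eq:cells} is generated by $p_1,\dots,p_a$ and by the $k-a+1$ points with $t=1$ and $y_1=\dots=y_a=s$ that lie over the vertices of $\Delta$. These vectors form a lattice basis. So $\Psi$ defines a smooth fan with support $\Omega$.

\smallskip
{\it The fan of $Z'$.} Let $\sigma \in \Sigma$ be a maximal cone. By (b), the function $t$ and the coordinates dual to the rays of $\sigma$ identify $\sigma\times\RR$ with the product of a face of $\Omega$ and an orthant, compatibly with the lattices. The orthant is spanned by the rays of $\sigma$ that belong to $G$. Subdivide the first factor by the local fan. These subdivisions agree on common faces and form a smooth complete fan $\Sigma'$. Its rays are:
\begin{itemize}
\item[(1)] $(w,1)$, for $w \in N$ with $g(w)=0$ and $y_1(w) \leq s$;
\item[(2)] $(\rho,0)$, for $\rho$ in $E$;
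\item[(3)] $(\rho,q)$, for $\rho$ in $G$;
\item[(4)] $(0,-1)$.
\end{itemize}
Let $E'$ consist of (1) and (2), and $G'$ of (3) and (4). The convex function
\[ \max\{z,\ f_M(w)-qz\}=qg+\max\{t,\ y_1-qt\} \]
is linear on the cones of $\Sigma'$. It equals $1$ on (1) and (2), and $q$ on (3) and (4). So it is $f_{M'}$, and (a) holds.

Give a ray (1) the colour $1+\#\{c : u_c \mbox{ is odd}\}$. Give a ray (2) the colour $k+2-c$, where $c$ is the colour of $\rho$. In the cone over \eqref{eq:cells}, the rays (1) get the colours $1,\dots,k-a+1$ and the rays (2) get the colours $k-a+2,\dots,k+1$. Hence (b) holds.

\smallskip
{\it The ample divisor.} As a function of $(u,t)$, the slopes of $\Psi$ are bounded in absolute value by $(2s+1)(2k-1) \leq 5ks$ in each $u_c$, and by $2k^2s(s+1) \leq 3k^2s^2$ in $t$. Regarded as a function of $(w,z)$, $\Psi$ is therefore the maximum of finitely many functions
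\[ \sum_c \gamma_c x_c+\gamma\,(z-qg), \qquad |\gamma_c| \leq 5k^2s, \quad |\gamma| \leq 8k^2s^2. \]
Apply Lemma \ref{curves} with $qs$ in place of $q$, noting that $qs+1 \leq s^2$. For every invariant curve $\Gamma \subset Z$ we get
\[ \Big|\Big(\sum\gamma_cE_c-\gamma qG\Big).\Gamma\Big| \leq (10k^4s^3+16k^3s^3)\,A.\Gamma \leq K\,A.\Gamma. \]
Hence $Kf_A+\Psi$ is a maximum of convex functions, and so it is convex. Put
\[ f_{A'}=2Kf_A(w)+\Psi-2KCq\,z. \]
This is the sum of $Kf_A$ and a convex function, so $A'-K\nu F$ is nef. Across a wall of $\Sigma'$ that lies over a wall of $\Sigma$, the summand $Kf_A$ is strictly convex. Across any other wall $f_A$ is linear and $\Psi$ is strictly convex. So $A'$ is ample.

It remains to bound the coefficients of $A'$. On the rays (2) and (3) we have $\Psi=0$, and on (1) and (4) we have $\Psi \leq 8k^2s^2 \leq K$. Since $f_A \leq Cf_M$, the values of $f_{A'}$ on the four kinds of rays are at most
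\[ 2KC(s-q)+K, \qquad 2KC, \qquad 2KCq(s-q), \qquad K+2KCq \]
respectively. As $s-q=1$, this gives $A' \leq 3KC\,M'$.
\end{proof}

\section{New Fano varieties of large degree}
\label{new}

Put $q_0=1$ and $q_{i+1}=q_i(q_i+1)$, so that the numbers $q_i+1$ form Sylvester's sequence. Then $q_l=\prod_{i<l}(q_i+1) \geq 2^{2^{l-1}}$ for $l \geq 1$.

\begin{prop}
\label{tower}
For every large $l$ there is an integer $k_0 = 4l+O(\log^2 l)$ with the following property. For each $k \geq k_0$ there is a model of type $(k,1,1,\nu)$ with $\nu \geq q_l$ and $A \neq M$.
\end{prop}

\begin{proof}
Start from $\PP^1$, as a model of type $(1,q_l,1,1)$. For $i=l-1,\dots,0$ perform the following round. Apply Proposition \ref{drop} to pass from $q_{i+1}$ to $q_i$, and then apply Lemma \ref{bundle} three times with $a=1$. In round $i_0=\lceil 2\log_2 l\rceil$, apply the lemma a fourth time. The dimension at the end is $4l+2$. Round $i$ multiplies $\nu$ by more than $q_i+1$, so at the end $\nu \geq q_l$.

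Let us follow $C$. Put $\kappa=78(4l+2)^4$ and $s=q_i+1$. In round $i$, Proposition \ref{drop} multiplies $C$ by at most $\kappa s^3$, and each use of Lemma \ref{bundle} replaces $C$ by at most $C/s+1$. So a round replaces $C$ by at most $\kappa C+2 \leq 2\kappa C$.

For large $l$ we have $q_{i_0} \geq 2^{l^2/2} \geq (2\kappa)^l$. Hence $C \leq 2$ after the extra step in round $i_0$. At the end $q=1$ and $C \leq 2(2\kappa)^{i_0}$, so $\log C=O(\log^2 l)$.

Now apply Lemma \ref{bundle} with $a=2$, which replaces $C$ by $\lfloor C/3\rfloor+1$. After $O(\log^2 l)$ steps we have $C=1$. Further steps with $a=1$ keep $C=1$ and reach every larger dimension. The last step gives $A$ a coefficient that is at most zero, so $A \neq M$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{lower}}]
Take $l=n/4-O(\log^2 n)$ and a model $Z$ of dimension $n+1$ as in Proposition \ref{tower}. Then $M=-K_Z$ is nef, hence base-point free, and $D:=M-A$ is effective and nonzero. Let $\delta$ be an equation of $D$, and let $Y=\{\sigma=0\}$ be a general member of $|M|$.

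The hypersurface $Y$ is smooth, irreducible and transversal to all torus orbits, and $K_Y \sim 0$. Since $M$ is nef and big, Kawamata-Viehweg vanishing gives $H^i(\O_Y)=0$ for $0<i<n$.

The divisor $A$ is very ample. It embeds $Y \subset Z \subset \PP^r$, where $r=h^0(A)-1$. We have $r \geq \nu$, because the nef divisor $A-\nu F$ has a section. Also $Y$ spans $\PP^r$, because $H^0(A-Y)=H^0(-D)=0$. Moreover
\[ \deg Y=A^n.Y \geq \nu\, F.A^{n-1}.(A+D) \geq \nu\, F.A^n \geq \nu. \]
So both $r$ and $\deg Y$ are at least $q_l \geq 2^{2^{l-1}}$.

It remains to extend $Y$. The cone over $Z$ in $\PP^{r+1}$, with its vertex removed, is the total space of $\O_Z(A)$. The last homogeneous coordinate $t$ is the tautological section. In this total space consider the hypersurface
\[ X^*=\{t\delta=\sigma\}, \]
and let $X \subset \PP^{r+1}$ be its closure. Over $Z \setminus D$ it is the graph of $\sigma/\delta$. The rest of $X^*$ lies over $D \cap Y$ and has dimension at most $n$. Hence $X$ is irreducible and birational to $Z$. Its hyperplane section $\{t=0\}$ is $Y$. As $X$ is rational and $h^0(K_Y)=1$, $X$ is not a cone over $Y$.

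Finally, let $y \in D \cap Y$. On the orbit through $y$ the equation $\delta$ vanishes identically, while $d\sigma(y) \neq 0$. So $X^*$ is smooth over $y$, and $X$ is smooth outside the vertex.
\end{proof}

\begin{proof}[Proof of Corollary {\rm \ref{isolated}}]
The total space of $\O_Z(A)$ has canonical class $K_Z-A$, and $X^*$ has class $-K_Z$ in it. So $K_{X^*} \sim -A$. The normalization of $X$ therefore has isolated singularities and anticanonical class $\O(1)$, of degree $\deg Y$. It is the variety constructed in the proof of Lemma \ref{reduction}, the cyclic cover being trivial. Hence it is Gorenstein and canonical.
\end{proof}

\begin{rem}
Two questions are left open. We do not know whether $\frac1n\log_2\log_2 d(n)$ converges; Theorem \ref{main} places its limit points in $[\frac14,1]$. Secondly, Theorem \ref{upper} covers the case where $K_Y$ is torsion but nontrivial, that is Enriques-Fano varieties, whereas all our examples have $K_Y \sim 0$. The genus of Enriques-Fano varieties may grow more slowly.
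\end{rem}

\end{document}
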